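# A short proof of the relationships between characterisations of wave tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombelli and Sonego showed that, for linear scalar waves in $m>2$ spacetime dimensions, Huygens' principle is equivalent to the characteristic propagation property, and that for $m=2$ the latter singles out the equations solved by progressing waves of order zero. We give a simpler proof. A source can be traded for data on a light cone in its past, and these data can be erased within a distance $\epsilon$ of the vertex at a cost of order $\epsilon^{m-2}$. This settles the case $m>2$ without any knowledge of the form of the Green function. For $m=2$ the main step is one integration along a null line. We also include short proofs of their remaining equivalences.

## 1. Introduction

A short signal does not always stay short. In flat four-dimensional spacetime a flash is seen only while its front goes by, but a mass term, curvature, or a different number of dimensions can leave behind the front a residual field, called a *tail* [1,2]. The classical way of saying that an equation has no tails is Huygens' principle. The work of Kundt and Newman [3] on null data led to a second notion, the *characteristic propagation property*. Sonego and Faraoni [4] compared the two for fields in curved spacetime, and Bombelli and Sonego [5] did so for the general scalar equation

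$$P\phi:=g^{ab}\nabla_a\nabla_b\phi+H^a\nabla_a\phi+K\phi=0 \tag{1.1}$$

on an $m$-dimensional spacetime $\mathcal M$. They found that the two notions agree for $m>2$, whereas for $m=2$ the second holds exactly when the general solution is a sum of two progressing waves of order zero. The purpose of this paper is to prove their results more simply.

The proof in [5] is the only one we know for the general equation. It splits off the tail part of the Green function, derives a transport equation for it along null hypersurfaces, and expands that equation in normal coordinates at the vertex of a light cone, where a singular term proportional to $m-2$ appears. We also look at a vertex, but replace these three steps by an estimate of the size of a cut-off function.

As in [5], we take $\mathcal M$ to be globally hyperbolic and normal, and the coefficients of $P$ are smooth. Normality is needed only for two facts [6]: chronologically related points are not joined by a null geodesic, and a light cone is a smooth null hypersurface away from its vertex.

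We shall use the standard existence theorem for Green operators [7]. A closed set is *past compact* if it meets every $J^-(x)$ in a compact set. The theorem states that $P$ is a bijection of the space of distributions with past compact support, that its inverse $G^+$ takes smooth functions to smooth functions, and that

$$\operatorname{supp}G^+\rho\subset J^+(\operatorname{supp}\rho). \tag{1.2}$$

Reversing time gives the advanced operator $G^-$. If $G_*^-$ is the advanced operator of the adjoint of $P$, then for $\rho$ of compact support and any test function $\chi$,

$$\langle G^+\rho,\chi\rangle=\langle\rho,G_*^-\chi\rangle. \tag{1.3}$$

In particular, $G^+$ preserves distributional limits of sources supported in a fixed compact set.

Data will be assigned on a piecewise smooth achronal hypersurface $\mathcal S$ that bounds $J^+(\mathcal S)$, with $J^+(\mathcal S)$ past compact. Spacelike Cauchy hypersurfaces and future light cones are examples. Let $\theta$ be the indicator function of $J^+(\mathcal S)$. The *data* of a smooth function $\alpha$ are its values and its normal derivative on $\mathcal S$. Where $\mathcal S$ is null the normal is tangent to it, so the values alone suffice. By the Gauss theorem, the distribution $D_\alpha:=P(\theta\alpha)-\theta P\alpha$ is given by

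$$\langle D_\alpha,\chi\rangle=\int_{\mathcal S}\mathrm dS_a\,\bigl(\chi\nabla^a\alpha-\alpha\nabla^a\chi+H^a\alpha\chi\bigr). \tag{1.4}$$

It therefore depends only on the data, and is supported in their support. A smooth solution of (1.1) satisfies $P(\theta\phi)=D_\phi$, hence $\theta\phi=G^+D_\phi$. This is the usual representation formula, and it defines the field evolved from given data whether or not that field is smooth. Thus the data of $\alpha$ evolve into

$$\phi=G^+D_\alpha=\theta\alpha-G^+(\theta P\alpha). \tag{1.5}$$

These tools are known. Formula (1.5) is the reduction to an inhomogeneous equation by which characteristic problems are solved [8–10], and restricting a wave to a light cone in the past of its source is a familiar device in quantum field theory [11]. The cut-off estimate of section 5 is the one commonly used to remove point singularities. What we believe to be new is their use to derive Huygens' principle, together with the first argument of section 6.

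Section 2 prepares the two-dimensional case, and section 3 contains the definitions and the precise results. The proofs occupy sections 4–7, of which sections 4 and 7 follow classical lines and are included for completeness. Section 8 contains some comments. We write $J^\pm$ and $I^\pm$ for causal and chronological futures and pasts, and $E^-(x):=J^-(x)\setminus I^-(x)$ for the past light cone of $x$.

## 2. The equation in two dimensions

For $m=2$ the discussion is local, as in [5]. We use null coordinates $u,v$, increasing to the future, in which the metric is $-4\Omega^2\,\mathrm du\,\mathrm dv$, and take $\mathcal M$ to be a coordinate rectangle. The null geodesics are the coordinate lines, so both facts quoted from [6] hold. We have $P=-\Omega^{-2}L$, with

$$L=\partial_u\partial_v+U\partial_u+V\partial_v+W. \tag{2.1}$$

We recall Goursat's theorem [12]: smooth values on two lines $u=u_0$ and $v=v_0$, agreeing where the lines cross, determine a unique smooth solution of $L\phi=0$ in the rectangle.

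Choose $\sigma$ and $\tau$ with $\partial_u\sigma=V$ and $\partial_v\tau=U$, and set

$$j_0=l_0^{-1}=e^{\tau-\sigma},\qquad j_1=(\partial_vV+UV-W)\,j_0,\qquad l_{-1}=(\partial_uU+UV-W)\,l_0 .$$

Then

$$L=(\partial_v+U)(\partial_u+V)-j_1/j_0=(\partial_u+V)(\partial_v+U)-l_{-1}/l_0, \tag{2.2}$$

so that $L\phi=0$ is equivalent to each of the normal forms

$$\partial_v(j_0\,\partial_u\phi_0)=j_1\phi_0,\qquad \phi_0:=e^\sigma\phi, \tag{2.3}$$

$$\partial_u(l_0\,\partial_v\psi_0)=l_{-1}\psi_0,\qquad \psi_0:=e^\tau\phi. \tag{2.4}$$

Of special interest is the condition

$$j_1\equiv l_{-1}\equiv0. \tag{2.5}$$

It gives $\partial_uU=\partial_vV$, hence $V=\partial_u\Lambda$ and $U=\partial_v\Lambda$ for some function $\Lambda$, and then (2.2) becomes

$$L\phi=e^{-\Lambda}\,\partial_u\partial_v(e^{\Lambda}\phi). \tag{2.6}$$

Conversely, (2.6) implies (2.5). In covariant terms, (2.6) says that $H_a=2\nabla_a\Lambda$ and $K=\nabla^a\nabla_a\Lambda+\nabla^a\Lambda\nabla_a\Lambda$.

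## 3. Definitions and results

The properties to be compared are those of [5]. For a compact set $\mathcal C$, let $K^+(\mathcal C)$ consist of the points $x\in J^+(\mathcal C)$ such that $E^-(x)$ does not meet $\mathcal C$. Data with support $\mathcal C$ *produce no tails* if their field vanishes on $K^+(\mathcal C)$.

> **HP** (Huygens' principle): Whenever two sets of data agree near $E^-(x)\cap\mathcal S$, their fields agree near $x$.

> **TF** (tail-free property): No data of compact support produce tails.

> **CPP** (characteristic propagation property): When $\mathcal S$ is piecewise null, no data of compact support that vanish at the singular points of $\mathcal S$ produce tails.

The data in HP are compared near the cone because even Kirchhoff's formula involves their derivatives.

One observation will be used repeatedly. For a compact set $\mathcal B\subset I^-(x)$, let

$$\mathcal O_{\mathcal B}:=\{x':\mathcal B\subset I^-(x')\}. \tag{3.1}$$

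Since the chronological relation is open, this is an open neighbourhood of $x$. It is disjoint from $\mathcal B$, and lies in $K^+(\mathcal C)$ for every nonempty compact $\mathcal C\subset\mathcal B$. Hence *data that are supported in $\mathcal B$ and produce no tails give a vanishing field on $\mathcal O_{\mathcal B}$*.

The other two properties concern $m=2$ only.

> **PW$_N$** (progressing wave property): The solutions of $L\phi=0$ are exactly the functions
> $$\phi=\sum_{i=0}^N f_i(u,v)\,R^{(i)}(u)+\sum_{i=0}^N g_i(u,v)\,S^{(i)}(v), \tag{3.2}$$
> with fixed smooth amplitudes $f_i,g_i$ and arbitrary smooth $R,S$, and $N$ is the least order for which this is possible.

Minimality is tacit in [5]; without it, replacing $R$ by $R'$ would raise the order of any equation. Notice that *the $g_i$ cannot all vanish on an open set*. If they did, the restrictions of all solutions to a short segment of a line $u=\text{const}$ would span a space of dimension at most $N+1$, contrary to Goursat's theorem. The same is true of the $f_i$.

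The *substitution sequence* [3] continues $j_0,j_1$ by

$$j_{k+1}/j_k=j_k/j_{k-1}-\partial_u\partial_v\ln|j_k|,\qquad k\ge1, \tag{3.3}$$

and continues $l_0,l_{-1}$ to $l_{-2},l_{-3},\dots$ by the same rule. Each half stops when a term vanishes identically. As in [5], the use of this sequence presupposes that the terms before that one vanish nowhere. We need this proviso only in section 7.

> **KN$_N$** (Kundt–Newman solvability): The two halves stop at $j_{r+1}\equiv0$ and $l_{-s-1}\equiv0$, with $r,s\geq0$ and $\max\{r,s\}=N$.

We can now state the results of [5] that we shall prove.

(i) In every dimension, HP and TF are equivalent, and they imply CPP.

(ii) For $m>2$, CPP implies HP.

(iii) For $m=2$, HP never holds, while CPP, PW$_0$ and (2.5) are equivalent.

(iv) For $m=2$ and every $N$, PW$_N$ and KN$_N$ are equivalent.

## 4. Equivalence of HP and TF

We show that both properties amount to Hadamard's criterion [1,2] that the Green function vanish inside the light cone:

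$$(G^+\rho)(x)=0\quad\text{for all }x\text{ and all }\rho\in C_c^\infty(I^-(x)). \tag{4.1}$$

Assume (4.1), and let $D$ be the distribution (1.4) for the difference of two sets of data that agree near $E^-(x)\cap\mathcal S$. Then $D=D_1+D_2$, where $D_1$ has compact support in $I^-(x)$ and the support of $D_2$ misses $J^-(x)$. By (1.2), $G^+D_2$ vanishes near $x$. The distribution $D_1$ is a limit of test functions supported in one compact set $\mathcal B\subset I^-(x)$. Their fields vanish on $\mathcal O_{\mathcal B}$ by (4.1), and so does $G^+D_1$ by (1.3). This proves HP, for every $\mathcal S$ and even for distributional data.

If HP holds and $x\in K^+(\mathcal C)$, data with support $\mathcal C$ agree with the zero data near $E^-(x)\cap\mathcal S$. Their field thus vanishes near $x$, which is TF.

Finally, assume TF, and let $\rho$ be a test function with support $\mathcal B\subset I^-(x)$. Choose a time function $t$ whose level sets are smooth spacelike Cauchy hypersurfaces [13]. By (1.4), $\rho\,\delta(t-t_0)$ represents data on $t=t_0$ with zero values and with normal derivative proportional to $\rho$. These data are supported in $\mathcal B$, so $G^+(\rho\,\delta(t-t_0))$ vanishes on $\mathcal O_{\mathcal B}$. Integrating over $t_0$, with the help of (1.3), we obtain (4.1).

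The last step used only spacelike hypersurfaces, so it is immaterial whether others are admitted in HP and TF. In particular TF applies to null data and implies CPP. This completes the proof of (i).

## 5. Equivalence of HP and CPP in more than two dimensions

Assume CPP, and let $\rho\in C_c^\infty(I^-(x))$. We must show that $(G^+\rho)(x)=0$. By a partition of unity we may suppose that $\operatorname{supp}\rho\subset I^+(p)$ for some point $p$. We take for $\mathcal S$ the future light cone of $p$, so that $\theta$ is the indicator function of $J^+(p)$.

First we trade the source for null data. The advanced solution $G^-\rho$ is smooth, and its support meets $J^+(p)$ within $J^+(p)\cap J^-(\operatorname{supp}\rho)$, which is a compact subset of $I^-(x)$. Multiply $G^-\rho$ by a cut-off function in $C_c^\infty(I^-(x))$ that equals 1 near this set. The result is a test function $\alpha$, with support $\mathcal B\subset I^-(x)$, that agrees with $G^-\rho$ near $J^+(p)$. Hence

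$$\theta P\alpha=\rho. \tag{5.1}$$

Next we erase the data near the vertex. In a chart $y$ centred at $p$, put $\alpha_\epsilon:=\beta(y/\epsilon)\,\alpha$, where $\beta$ is a fixed test function equal to 1 near the origin. The null data of $\alpha-\alpha_\epsilon$ are supported in $\mathcal B$ and vanish near $p$, so by CPP their field vanishes on $\mathcal O_{\mathcal B}$. By (1.5) and (5.1), that field is

$$\theta(\alpha-\alpha_\epsilon)-G^+\rho+G^+(\theta P\alpha_\epsilon).$$

The first term is supported in $\mathcal B$, and therefore

$$G^+\rho=G^+(\theta P\alpha_\epsilon)\quad\text{on }\mathcal O_{\mathcal B}. \tag{5.2}$$

Since $P$ has order two, $P\alpha_\epsilon$ is of size $O(\epsilon^{-2})$, and it is supported in a region of volume $O(\epsilon^m)$. Thus

$$\int|\theta P\alpha_\epsilon|\,\mathrm dV=O(\epsilon^{m-2}). \tag{5.3}$$

For $m>2$ this tends to zero with $\epsilon$, so by (1.3) the right hand side of (5.2) tends to zero as a distribution. The left hand side is smooth and independent of $\epsilon$. It must then vanish on $\mathcal O_{\mathcal B}$, and in particular at $x$. This proves (4.1), and with it (ii).

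## 6. Equivalence of CPP and PW$_0$ in two dimensions

We show that each of the two properties is equivalent to (2.5).

Assume CPP. Choose $u_0$ and $v_0<v_1$, and solve (2.3) with $\phi_0=0$ on $v=v_0$ and $\phi_0=\varphi(v)$ on $u=u_0$, where $\varphi$ is any test function on $(v_0,v_1)$. These are admissible data on the light cone of $(u_0,v_0)$, so $\phi_0(u,v_1)=0$ for $u>u_0$. Hence $\partial_u\phi_0$ vanishes at both $(u_0,v_0)$ and $(u_0,v_1)$. Integrating (2.3) between these points gives

$$\int_{v_0}^{v_1}j_1(u_0,v)\,\varphi(v)\,\mathrm dv=0. \tag{6.1}$$

As $\varphi$ and the segment are arbitrary, $j_1\equiv0$. Exchanging $u$ and $v$ gives $l_{-1}\equiv0$.

Assume instead PW$_0$. Then $\phi_0=e^\sigma g_0\,S(v)$ solves (2.3) for every $S$. The coefficient of $S'$ in that equation gives $\partial_u(e^\sigma g_0)=0$, and what remains is $j_1g_0=0$. We saw in section 3 that $g_0$ vanishes on no open set, so $j_1\equiv0$. By symmetry $l_{-1}\equiv0$.

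Conversely, assume (2.5). By (2.6) the general solution is $e^{-\Lambda}(R(u)+S(v))$, which is PW$_0$. To check CPP, we multiply fields and data by $e^\Lambda$ and so reduce to $L=\partial_u\partial_v$, whose retarded inverse is integration over $J^-(x)$. For $x\in I^+(\mathcal S)$, formula (1.5) reads

$$\phi(x)=\alpha(x)-\int_\Pi\partial_u\partial_v\alpha\;\mathrm du\,\mathrm dv,\qquad \Pi:=I^-(x)\cap I^+(\mathcal S). \tag{6.2}$$

If $\mathcal S$ is piecewise null, $\Pi$ is a polygon with sides parallel to the axes. The integral is then the alternating sum of $\alpha$ over the vertices, in which $x$ has the plus sign. Thus $\phi(x)$ is an alternating sum of the data at the other vertices, each of which lies on $E^-(x)$ or is a corner of $\mathcal S$. For admissible data with support $\mathcal C$ and $x\in K^+(\mathcal C)$, all these values are zero, and CPP follows.

Finally, HP would imply CPP, hence (2.6). But integration over $J^-(x)$ violates (4.1), so HP never holds. This proves (iii).

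## 7. Equivalence of PW$_N$ and KN$_N$

The substitution sequence is a form of Laplace's cascade, and the descent on the order used below goes back to Darboux [14]. It takes the place of the inductions in section 7 of [5]. Consider the equations

$$\partial_v(j_k\,\partial_u\phi_k)=j_{k+1}\phi_k \tag{7.1}$$

and, as long as $j_{k+1}\ne0$, the operators

$$A_k:=\frac{j_k}{j_{k+1}}\,\partial_u,\qquad B_k:=\partial_v+\partial_v\ln|j_{k+1}|. \tag{7.2}$$

The $k$th equation reads $B_kA_k\phi_k=\phi_k$. By (3.3) and the identity $\partial_uB_k=B_k\partial_u+\partial_u\partial_v\ln|j_{k+1}|$, the next one reads $A_kB_k\phi_{k+1}=\phi_{k+1}$. Hence $A_k$ and $B_k$ are mutually inverse maps between the solutions of the two equations.

Suppose that the general solution has the form (3.2), but that $j_1,\dots,j_{N+1}$ are all nonzero. If $\phi_k=\sum_{i\le n}c_i\,S^{(i)}(v)$ solves (7.1) for every $S$, the coefficient of $S^{(n+1)}$ gives $\partial_uc_n=0$. Thus $A_k\phi_k$ is a sum of the same type with order at most $n-1$, and is zero if $n=0$. It follows that $A_N\cdots A_0$ annihilates the solutions $\phi_0=e^\sigma\sum_ig_iS^{(i)}$. Since each $A_k$ is injective on solutions, all the $g_i$ vanish, which we know to be impossible. So $j_{r+1}\equiv0$ for some $r\le N$, and by symmetry $l_{-s-1}\equiv0$ for some $s\le N$.

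Conversely, suppose that $j_{r+1}\equiv l_{-s-1}\equiv0$. Every function $S(v)$ solves (7.1) for $k=r$, so

$$\Phi_S:=e^{-\sigma}B_0\cdots B_{r-1}S \tag{7.3}$$

solves $L\phi=0$. This is a progressing wave of order $r$ with leading amplitude $e^{-\sigma}$. By symmetry there are solutions $\Psi_R$, of order $s$ in $R(u)$, with leading amplitude $e^{-\tau}$.

It remains to write an arbitrary solution $\phi$ as $\Psi_R+\Phi_S$. Fix $(u_0,v_0)$. The condition $\Phi_S=\phi$ on $u=u_0$ is a linear ordinary differential equation for $S$ with nonvanishing leading coefficient, and we take any solution. Next we solve $\Psi_R=\phi-\Phi_S$ on $v=v_0$, with $R^{(i)}(u_0)=0$ for $i<s$. The right hand side vanishes at $u_0$, so $R^{(s)}(u_0)=0$ as well, and $\Psi_R$ vanishes on $u=u_0$. Then $\phi$ and $\Psi_R+\Phi_S$ agree on both lines, and hence everywhere by Goursat's theorem.

A representation (3.2) therefore exists exactly when both halves of the sequence stop, and its least order is $\max\{r,s\}$. This proves (iv). Together with (iii), it also shows that PW$_N$ excludes CPP when $N>0$.

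## 8. Conclusions and open questions

The exceptional role of two dimensions comes down to the exponent in (5.3). For $m>2$, the restriction that CPP places on the data at the vertex disappears in the limit $\epsilon\to0$. For $m=2$ it survives: with $L=\partial_u\partial_v$, the integral of $L\alpha_\epsilon$ over $J^+(p)$ equals $\alpha(p)$ for every $\epsilon$.

The argument of section 5 needs CPP only for light cones, and only for smooth data that vanish in a whole neighbourhood of the vertex. Moreover, neither it nor section 4 uses the fact that $\phi$ is a scalar. Green operators exist for every system with principal part $g^{ab}\nabla_a\nabla_b$ [7], so (i) and (ii) hold with the same proofs for vector and tensor wave equations with unconstrained data. We leave open the case of data subject to gauge constraints, which multiplication by a cut-off function does not preserve.
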